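# Degenerating the compatibly split subvarieties of the Hilbert scheme of points in the plane to positroid varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p>2$, and give $\mathrm{Hilb}^n(\mathbb A^2_k)$ its torus-invariant Frobenius splitting. Up to a smooth factor, every compatibly split subvariety is étale locally isomorphic to one in a staircase patch $U_{\langle x,y\rangle^m}$. We show that a single weighting of the coordinates of this patch degenerates all of its compatibly split subvarieties to reduced unions of positroid varieties. For $p>m$ we determine the components of every such union. A further degeneration gives Stanley–Reisner schemes whose facets are explicit pipe dreams. From these we read off containments, multiplicities, equivariant classes, and a necessary and sufficient condition for the Cohen–Macaulay property.

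## Introduction

Fix an algebraically closed field $k$ of characteristic $p>2$. Kumar and Thomsen [KT] constructed a Frobenius splitting of $\mathrm{Hilb}^n(\mathbb A^2_k)$ from the standard splitting of the plane. It is the $(p-1)$st power of an anticanonical section, whose reduced divisor consists of the subschemes meeting $\{xy=0\}$.

Rajchgot [R] began the study of the resulting stratification by compatibly split subvarieties. Her results for arbitrary $n$ include Stanley–Reisner degenerations of all strata in the patch $U_{\langle x,y^n\rangle}$. She indexed the facets by certain words, and pointed out an analogy with the pipe dreams of [KM]. That patch contains only curvilinear subschemes, so it sees a small part of the stratification.

Here we find such degenerations on the patches
$$U_m:=U_{\langle x,y\rangle^m}=\{I \mid \text{the monomials of degree}<m\text{ form a basis of }k[x,y]/I\}.$$
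These see the whole stratification, at every point of every $\mathrm{Hilb}^n(\mathbb A^2_k)$ (Proposition 2.1). The facets turn out to be actual pipe dreams, because the stratification degenerates to the positroid stratification of [KLS1].

To state the result, identify $U_m$ with the space of $m\times(m+1)$ matrices $A=(a_{ij})$ as in Lemma 2.2, and give $a_{ij}$ the weight
$$\omega(a_{ij})=i^2-j^2+j.$$
This space is the big cell of $\mathrm{Gr}(m,N)$, where $N=2m+1$. Its positroid varieties $\Pi_u$ are indexed by the permutations $u\in S_N$ with $u\le v$ in Bruhat order, where $v=(m+1,\dots,N,1,\dots,m)$ in one-line notation.

Let $H=S_m\times S_m$ permute $\{1,\dots,m\}$ and $\{m+1,\dots,2m\}$. Let $\theta:H\to S_N$ be the homomorphism $s_i\mapsto s_{i+1}$ on simple reflections. Call $w\in S_N$ **sorted** if
$$w(2)<\dots<w(m+1)\quad\text{and}\quad w(m+2)<\dots<w(N).$$
For sorted $w$, put
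$$C(w)=\{u=xw\theta(x)^{-1}\mid x\in H,\ \ell(u)=\ell(w),\ u\le v\}.$$

A **pipe dream** is a set $\mathcal P$ of positions in the $m\times(m+1)$ grid. Place $s_{i+j-1}$ at each $(i,j)\in\mathcal P$, and read the rows from bottom to top, each from left to right. If the result is a reduced word for $u$, then $\mathcal P$ is a **reduced pipe dream for $u$**.

**Main Theorem.**

1. *For every compatibly split subvariety $Y\subseteq U_m$, the scheme $\mathrm{init}_\omega Y$ is a reduced union of positroid varieties.*
2. *For each sorted $w$ with $C(w)\ne\emptyset$, there is a compatibly split subvariety $Y_w\subseteq U_m$ of codimension $\ell(w)$ with*
$$\mathrm{init}_\omega Y_w=\bigcup_{u\in C(w)}\Pi_u .$$
3. *There is one term order under which every $Y_w$ degenerates to the Stanley–Reisner scheme of a complex $\Delta_w$. The facets of $\Delta_w$ are the complements of the reduced pipe dreams for the elements of $C(w)$.*
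4. *If $p>m$, every compatibly split subvariety of $U_m$ is $Y_w$ for exactly one $w$.*

As an illustration, take $m=2$, so that $U_2\subseteq \mathrm{Hilb}^3(\mathbb A^2_k)$. The strata of codimension two are as follows.

| General member | $w$ | $C(w)$ | Facets of $\Delta_w$ |
|---|---|---|---|
| two points on the $x$-axis | $s_2s_1$ | $s_2s_1$ | 1 |
| two points on the $y$-axis | $s_4s_3$ | $s_4s_3$ | 1 |
| one point at the origin | $s_2s_3$ | $s_2s_3$ | 3 |
| one point on each axis | $s_1s_3$ | $s_1s_3,\ s_3s_2,\ s_1s_4,\ s_2s_4$ | 6 |

For the proof, we realize $U_m$ as a slice to a group action on $GL_N$ which conjugates two blocks with a shift. The weighting $\omega$ degenerates this action to one by triangular row and column operations.

Several ingredients come from earlier work. Actions of this kind, and their decompositions into stable pieces, were studied by Lusztig [L], Lu–Yakimov [LY] and Pink–Wedhorn–Ziegler [PWZ]. Lemmas 2.5 and 2.6 adapt arguments from that theory and from He's work on partial conjugation [He]. Splitting such pieces by pushing forward from a flag bundle is an idea of He–Thomsen [HT]; compare also [KLS2]. We use Brion's degeneration of the diagonal [Br] and Knutson's theorem on initial ideals [K]. The coordinates on $U_m$ are classical. Matviichuk–Pym–Schedler [MPS] use Hilbert–Burch matrices and a toric degeneration to study Poisson structures on Hilbert schemes.

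We do not claim part 4 when $p\le m$. Also, we determine the initial ideal of each $Y_w$, but we do not write down the polynomials of a Gröbner basis.

Chapter 1 collects the results that we quote. Chapter 2 proves the Main Theorem and derives its consequences.

# Chapter 1. Background

## 1.1 Frobenius splitting

Our general reference is [BK]. Varieties are irreducible. A **near-splitting** of $X$ is an $\mathcal O_X$-linear map $\phi:F_*\mathcal O_X\to\mathcal O_X$. It is a splitting if $\phi(1)=1$. A subvariety with ideal $I$ is **compatible** if $\phi(I)\subseteq I$, and it then inherits a near-splitting. A splitting extends to the normalization, where the conductor is compatible (see [R, §1.2]).

If $X$ is smooth, near-splittings are sections of $\omega_X^{1-p}$. We call one **nonvanishing** if this section has no zeros. On affine space, the polynomial $f$ gives the near-splitting $\mathrm{Tr}(f\,\cdot)$.

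**Lemma 1.1** (Fedder [F]). *Let $X$ be smooth, and let $\phi$ be given by $\sigma^{p-1}$ for an anticanonical section $\sigma$. A subvariety $Z$ with ideal $I$ is compatible if and only if $\sigma^{p-1}\in(I^{[p]}:I)$ locally. This may be tested at the generic point of $Z$. The induced near-splitting is nonvanishing at a smooth point of $Z$ if and only if $\sigma^{p-1}$ generates $(I^{[p]}:I)/I^{[p]}$ there.*

Both conditions depend only on the divisor of $\sigma$. They therefore make sense for any effective divisor, and they can be tested after a smooth pullback. A nonvanishing near-splitting has no proper compatible subvariety.

Initial forms consist of the terms of largest weight.

**Theorem 1.2** (Knutson [K, Theorem 2 and Corollary 2]). *Let $f\in k[z_1,\dots,z_r]$ have degree $r$, and suppose that $\pm z_1\cdots z_r$ is a term of $\mathrm{init}\,f$. Then $\mathrm{Tr}(f^{p-1}\cdot)$ is a splitting if and only if $\mathrm{Tr}((\mathrm{init}\,f)^{p-1}\cdot)$ is. In that case, the initial ideal of an ideal compatible with the first splitting is compatible with the second, and so is radical. If $\mathrm{init}\,f=\pm z_1\cdots z_r$, then $\mathrm{init}(Y\cap Y')=\mathrm{init}\,Y\cap\mathrm{init}\,Y'$ for compatibly split $Y,Y'$.*

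## 1.2 Schubert varieties and positroid varieties

Let $G=GL_N$. Write $B$ and $B^-$ for the upper and lower triangular subgroups, $V$ and $V^-$ for their unipotent radicals, and $T$ for the diagonal torus. A permutation $u$ is identified with the matrix $e_j\mapsto e_{u(j)}$.

**Lemma 1.3.** *Let $B'$ be a Borel subgroup of $G$, and consider the reduced divisor complementary to the open $(B^-,B')$ double coset. The closure of every double coset is normal and is compatible with this divisor. The induced near-splitting is nonvanishing on the double coset itself.*

*Proof.* The $B^-$-stable Schubert varieties of $G/B'$ are normal. They are compatibly split by the splitting whose divisor is the sum of the $B^-$-stable and the $B$-stable Schubert divisors [BK, Chapters 2 and 3]. No $B$-stable divisor contains a $B^-$-stable Schubert variety. So Lemma 1.1 gives compatibility, and also nonvanishing at a general point. Since $B^-\times B'$ is transitive on the double coset, nonvanishing holds at all of its points. ∎

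Let $\mathrm{Mat}$ be the space of $m\times(m+1)$ matrices. We embed it in $G$ by
$$g(A)=\begin{pmatrix}A&I_m\\ I_{m+1}&0\end{pmatrix},\qquad g(A)^{-1}=\begin{pmatrix}0&I_{m+1}\\ I_m&-A\end{pmatrix}.$$
This is the Kazhdan–Lusztig slice at $g(0)=v$. Put $X_u=\overline{B^-uB}$ and $\Pi_u=X_u\cap\mathrm{Mat}$. The following facts are standard; see [K, §7], [WY] and [KLS1].

**Proposition 1.4.**

1. *The multiplication map $B^-\times\mathrm{Mat}\times B\to G$ is smooth. The scheme $\Pi_u$ is nonempty exactly when $u\le v$. It is then a Cohen–Macaulay variety of codimension $\ell(u)$. These are the positroid varieties of the big cell of $\mathrm{Gr}(m,N)$.*
2. *There is a term order $<$ such that each $\mathrm{init}_<\Pi_u$ is the reduced union of the spaces $\{a_{ij}=0\text{ for }(i,j)\in\mathcal P\}$, over the reduced pipe dreams $\mathcal P$ for $u$.*

The hypersurfaces $\Pi_{s_1},\dots,\Pi_{s_m}$ are cut out by the northwest corner minors of $A$. The hypersurfaces $\Pi_{s_{m+1}},\dots,\Pi_{s_{2m}}$ are cut out by the southeast corner minors. Let $f_0$ be the product of these $2m$ minors. Then $\mathrm{init}_<f_0=\pm\prod a_{ij}$. By Lemmas 1.1 and 1.3, the subvarieties compatibly split by $\mathrm{Tr}(f_0^{p-1}\cdot)$ are exactly the $\Pi_u$.

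Finally, let $L=GL_m\times GL_m$. Let $B_L$ and $B_L^+$ be its lower and upper triangular subgroups. The flag variety $\mathrm{Fl}=L/B_L$ has dimension $d=m(m-1)$. Let $\mu(t)\in L$ be $\mathrm{diag}(t^{-1},\dots,t^{-m})$ in each factor.

**Theorem 1.5** (Brion [Br, §3.1]). *Let $\Gamma\subseteq \mathrm{Fl}\times\mathrm{Fl}\times\mathbb A^1$ be the closure of $\{(\mu(t)z,z,t)\mid t\neq0\}$. Its fiber over $t=0$ is*
$$\bigcup_{x\in H}\overline{B_LxB_L/B_L}\times\overline{B_L^+xB_L/B_L}.$$

# Chapter 2. Compatibly split subvarieties of the staircase patches

## 2.1 Reduction to the staircase patches

Let $m\ge n$ and $r=\binom{m+1}2-n$. Let $\Omega\subseteq\mathrm{Hilb}^n(\mathbb A^2_k)\times(\mathbb A^2_k)^r$ be the open set of pairs $(Z,q)$ such that the points $q_i$ are distinct, they avoid $Z$ and both axes, and $Z\sqcup q\in U_m$. Write $\mathrm{pr}(Z,q)=Z$ and $j(Z,q)=Z\sqcup q$.

**Proposition 2.1.** *The map $\mathrm{pr}$ is smooth and surjective, and $j$ is étale. For every compatibly split subvariety $Y\subseteq\mathrm{Hilb}^n(\mathbb A^2_k)$, there is a compatibly split subvariety $Y^+\subseteq U_m$ with $j^{-1}(Y^+)=\mathrm{pr}^{-1}(Y)$.*

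*Proof.* The polynomials of degree less than $m$ surject onto $\mathcal O_Z$, with kernel of dimension $r$. Each additional general point lowers this dimension by one, so $\mathrm{pr}$ is surjective. The map $j$ is étale because disjoint subschemes deform independently.

The two anticanonical divisors have the same pullback to $\Omega$. By Lemma 1.1, the closure $Y^+$ of $j(\mathrm{pr}^{-1}Y)$ is compatibly split, and every component $Y'$ of $j^{-1}(Y^+)$ is compatible with the pulled back divisor.

Work over an affine open subset of the Hilbert scheme, with splitting $\phi$. The ideal of the closure of $Y'$ is stable under $\phi\otimes\mathrm{Tr}$. If $f=\sum f_\alpha q^\alpha$ lies in this ideal, then so does
$$(\phi\otimes\mathrm{Tr})^e\big(f_\alpha^{p^e-1}\,q^{(p^e-1,\dots,p^e-1)-\alpha}\,f\big)=f_\alpha\qquad(e\gg0).$$
Hence $Y'=\mathrm{pr}^{-1}(Y_1)$ for some $Y_1$.

Let $(Z,q)$ be a geometric generic point of $Y'$. Its image is generic in $Y^+$, so $Z\sqcup q=Z'\sqcup q'$ for some $Z'\in Y$. Thus $Z'$ arises from $Z$ by replacing some reduced points with equally many of the $q_i$. The $q_i$ are generic over the field of definition of $Z$. Specializing them to the removed points shows that $Z\in Y$. Therefore $Y'=\mathrm{pr}^{-1}(Y)$. ∎

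## 2.2 Coordinates and the induced splitting

For $A\in\mathrm{Mat}$, let $I_A$ be the ideal of maximal minors of
$$A-x\,(0\mid I_m)-y\,(I_m\mid 0).$$

**Lemma 2.2.** *The map $A\mapsto I_A$ is an isomorphism $\mathrm{Mat}\to U_m$. If $x$ and $y$ have torus weights $\epsilon_1$ and $\epsilon_2$, then $a_{ij}$ has weight $(j-i)\epsilon_1+(i-j+1)\epsilon_2$.*

*Proof.* The minors generate a homogeneous ideal of $k[a_{ij},x,y]$ which reduces to $\langle x,y\rangle^m$ modulo the $a_{ij}$. By the Hilbert–Burch theorem, the quotient is Cohen–Macaulay of codimension two. So it is free over $k[a_{ij}]$ on the monomials of degree less than $m$, and we obtain a morphism to $U_m$.

For $I\in U_m$, the elements of $I$ of degree at most $m$ have a unique basis of the form
$$g_j=(-1)^jx^{m+1-j}y^{j-1}+(\text{terms of lower degree}),\qquad 1\le j\le m+1.$$
The relations $yg_i+xg_{i+1}=\sum_j a_{ij}g_j$ define a morphism $U_m\to \mathrm{Mat}$ and give the weights. For $I=I_A$, the $g_j$ are the signed minors, so we recover $A$. Thus $\mathrm{Mat}\to U_m$ is a closed embedding. Both varieties have dimension $m(m+1)$, so it is an isomorphism. ∎

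Write $A=(a\mid A_1)=(A_2\mid a')$, where $a$ and $a'$ are columns, and put
$$\kappa_1=\det(a,A_1a,\dots,A_1^{m-1}a),\qquad \kappa_2=\det(a',A_2a',\dots,A_2^{m-1}a').$$
Each of these is homogeneous of degree $\binom{m+1}2$.

**Proposition 2.3.** *The splitting of $U_m$ is $\mathrm{Tr}((\kappa_1\kappa_2)^{p-1}\cdot)$, and $\mathrm{init}_\omega(\kappa_1\kappa_2)=\pm f_0$.*

*Proof.* Substitute $t^{\omega(a_{ij})}a_{ij}$ for $a_{ij}$. Put $R=\mathrm{diag}(t^{i^2})$ and $S=\mathrm{diag}(t^{-i})$. Then $a$ becomes $Ra$, and $A_1$ becomes $RA_1SR^{-1}$. Up to a power of $t$, the polynomial $\kappa_1$ therefore becomes $z_m$, where
$$z_1=a,\qquad z_{i+1}=a\wedge\big(\textstyle\bigwedge^i(A_1S)\big)z_i .$$
The unique highest power of $t$ in $\bigwedge^iS$ occurs on $e_1\wedge\dots\wedge e_i$. By induction, the leading coefficient of $z_i$ is the wedge of the first $i$ columns of $A$, multiplied by the northwest minors of sizes $1,\dots,i-1$. So $\mathrm{init}_\omega\kappa_1$ is the product of the northwest minors. The matrix $A_2$ becomes $RA_2S^{-1}R^{-1}$, and the same argument gives the southeast minors for $\kappa_2$, up to sign. In particular, $\kappa_1\kappa_2$ is squarefree, and it defines a splitting by Theorem 1.2.

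The subscheme defined by $I_A$ meets $\{y=0\}$ exactly when some left eigenvector of $A_1$ annihilates $a$. This says that $a$ is not cyclic for $A_1$, or that $\kappa_1=0$. Likewise, it meets $\{x=0\}$ exactly when $\kappa_2=0$. So the two splittings have the same divisor. Both send $1$ to $1$, and hence they agree. ∎

Part 1 of the Main Theorem now follows from Theorem 1.2 and Section 1.2.

## 2.3 A group action

Embed $L$ in $G$ in two ways: write $h$ for $\mathrm{diag}(h,1)$, and $\theta(h)$ for $\mathrm{diag}(1,h)$. On $H$ this agrees with our earlier notation.

Let $P$ be the block lower triangular group with block sizes $(m,m,1)$. Let $Q$ be the block upper triangular group with block sizes $(1,m,m)$. Denote their unipotent radicals by $R_P$ and $R_Q$. Define
$$E=\{(\alpha,\beta)\in P\times Q\mid \alpha\text{ and }\beta\text{ have the same ordered pair of }m\times m\text{ diagonal blocks}\}.$$
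Here the blocks compared are the first two of $\alpha$ and the last two of $\beta$. The group $E$ acts on $G$ by $g\mapsto\alpha g\beta^{-1}$. It contains $L$, which acts by $g\mapsto hg\theta(h)^{-1}$.

**Lemma 2.4.** *There is a smooth connected subgroup $K\subseteq E$ for which the action map $K\times\mathrm{Mat}\to G$ is an open embedding.*

*Proof.* Let $K$ consist of the pairs
$$\alpha=\begin{pmatrix}h_1&0\\ \gamma&\alpha'\end{pmatrix},\quad \beta=\begin{pmatrix}\beta'&0\\0&h_2\end{pmatrix},\qquad\text{where}\quad \alpha'=\begin{pmatrix}h_2&0\\ *&*\end{pmatrix},\quad\beta'=\begin{pmatrix}1&*\\0&h_1\end{pmatrix}.$$
Then
$$\alpha\, g(A)\,\beta^{-1}=\begin{pmatrix}h_1A\beta'^{-1}&h_1h_2^{-1}\\ (\gamma A+\alpha')\beta'^{-1}&\gamma h_2^{-1}\end{pmatrix}.$$
Suppose that this lies in $\mathrm{Mat}$. Then $\gamma=0$, $h_1=h_2$ and $\alpha'=\beta'$. It follows that $\alpha'$ is constant along diagonals. Its first and last columns then show that it is the identity.

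This argument works over any $k$-algebra, so the action map is a monomorphism. Since $\dim K=3m^2+3m+1$, its source and target are smooth of the same dimension. Hence it is an open embedding. ∎

Let $B'\subseteq Q$ be the Borel subgroup whose diagonal blocks are lower triangular. Put
$$B_E=E\cap(B^-\times B'),\qquad D(u)=B^-uB'.$$
Then $E/B_E=\mathrm{Fl}$. Each $u\in S_N$ factors uniquely as $w\theta(y)$, with $w$ sorted and $y\in H$. Since $B'$ is the conjugate of $B$ by the longest element of $\theta(H)$, we have
$$\operatorname{codim}D(w\theta(y))=\ell(w)+d-\ell(y).\tag{2.1}$$
If $w$ is sorted, conjugation by $w$ carries $\theta(B_L)$ into $B^-$ and $\theta(B_L^+)$ into $B$. Therefore
$$D(w)=B^-wR_Q=V^-\,wT\,R_Q.\tag{2.2}$$

For $u\in S_N$, define
$$\mathbf Z_u=\{(hB_L,g)\in \mathrm{Fl}\times G\mid h^{-1}g\theta(h)\in\overline{D(u)}\}\cong E\times^{B_E}\overline{D(u)}.$$
Define the open subset $\mathbf Z_u^\circ$ in the same way, using $D(u)$. Let $\pi$ be the projection to $G$, and let $\mathbf Y_u=\pi(\mathbf Z_u)=E\cdot\overline{D(u)}$. We write $Z_u$, $Z_u^\circ$ and $Y_u$ for the parts of these varieties that lie over $\mathrm{Mat}$. This defines the $Y_w$ of the Main Theorem.

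By Lemma 2.4, $K\times Z_u$ is open in $\mathbf Z_u$ and $K\times Y_u$ is open in $\mathbf Y_u$. So, when they are nonempty, $Y_u$ is irreducible, $Z_u$ is irreducible and normal, and $Z_u^\circ$ is smooth. All three are stable under rescaling $A$, because
$$g(sA)=\mathrm{diag}(sI_m,I_{m+1})\;g(A)\;\mathrm{diag}(I_{m+1},s^{-1}I_m),\tag{2.3}$$
and the two diagonal matrices commute with $L$ and $\theta(L)$ respectively.

**Lemma 2.5.** *For each $u\in S_N$ there is a sorted $w$ with $\mathbf Y_u\subseteq\mathbf Y_w$ and $\ell(w)+d\ge\operatorname{codim}D(u)$.*

*Proof.* For a simple reflection $s\in H$, let $P_s=B_L\cup B_LsB_L$. Write $u=w\theta(y)$, and choose a reduced word $t_1\cdots t_r$ for $y$. Then
$$\overline{D(u)}=\overline{D(w)}\;\theta(P_{t_1})\cdots\theta(P_{t_r}).$$
The sets $X\,\theta(P_s)$ and $P_s\,X$ have the same $E$-saturation, for any $X\subseteq G$. So we may move the last factor to the left. There are three possibilities:

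- If $sw<w$, then $sw$ is sorted and $P_s\overline{D(w)}=\overline{D(sw)}$.
- If $sw>w$ and $sw$ is sorted, then $P_s\overline{D(w)}=\overline{D(w)}$.
- Otherwise $sw=w\theta(s')$ for a simple reflection $s'\in H$, and $P_s\overline{D(w)}=\overline{D(w)}\,\theta(P_{s'})$.

Each case gives an expression of the same shape, and $\ell(w)-r$ does not decrease. The first two cases lower $r$. Hence, on repeating the move, eventually only the third case occurs. The permutation $w$ at this stage satisfies the required inequality, by (2.1).

Let $I$ be the set of simple reflections which occur from this stage on. The map $s\mapsto s'$ permutes $I$. Let $P_I\supseteq B_L$ be the corresponding parabolic subgroup of $L$, with Levi subgroup $L_I$. It remains to show that $D(w)\theta(P_I)\subseteq\mathbf Y_w$.

Let $M$ be the derived group of $\theta(L_I)$, and let $R$ be the unipotent radical of the parabolic subgroup $B^-L_I$ of $G$. By (2.2),
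$$D(w)\theta(P_I)=R\,wT\,M\,R_Q.$$
The group $L_I$ normalizes $R$, and $\theta(L_I)$ normalizes $R_Q$. For $t\in T$, the automorphism $\theta(h)\mapsto (wt)^{-1}h(wt)$ of $M$ preserves $M\cap B^-$. By Steinberg [S, Lemma 7.3], if an automorphism of a connected group preserves a Borel subgroup, then every element is twisted conjugate into that subgroup. So the action of $L_I$ moves every element of $wtM$ into $wt(M\cap B^-)\subseteq B^-w$. This proves the inclusion. ∎

Now fix a sorted $w$. By (2.2), each $g\in D(w)$ lies in $V^-wtR_Q$ for a unique $t\in T$, which we call its **torus part**. The unipotent radical of $B_E$ preserves torus parts, and the diagonal torus $T_E\subseteq B_E$ translates them.

Let $\Lambda$ be the lattice of characters of $T$ that are invariant under these translations. It is saturated in the full character lattice. Each $\lambda\in\Lambda$ gives an $E$-invariant unit on $\mathbf Z_w^\circ$. The group
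$$H_w=\{x\in H\mid xw=w\theta(x)\}$$
acts on $T$ by conjugation by $\theta(x)$, and preserves $\Lambda$.

**Lemma 2.6.**

1. *There is a nonzero $c\in k[\Lambda]$ such that $\pi:\mathbf Z_w^\circ\to G$ is unramified wherever $c\ne0$.*
2. *The functions in $k[\Lambda]^{H_w}$ are constant on the fibers of $\pi:\mathbf Z_w^\circ\to G$.*

*Proof.* 1. Let $g=wt$, and identify $T_gG$ with $\mathfrak{gl}_N$ by left translation. The derivative of the action is $(\xi,\eta)\mapsto g^{-1}\xi g-\eta$. Let $\mathfrak n^+$ and $\mathfrak n^-$ be the strictly upper and strictly lower triangular parts of $\mathrm{Lie}\,L$. Define operators $S_t^\pm$ on $\mathfrak n^\pm$ by
$$\theta(S_t^+\xi)=\text{the }\theta(\mathfrak n^+)\text{-component of }g^{-1}\xi g,\qquad S_t^-\xi=\text{the }\mathfrak n^-\text{-component of }g\,\theta(\xi)\,g^{-1}.$$
Put $c(t)=\det(1-S_t^+)\det(1-S_t^-)$. The action of $T_E$ conjugates both operators, so $c\in k[\Lambda]$. Each operator tends to zero along a suitable one-parameter subgroup of $T$, so $c\neq0$.

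Suppose that $c(t)\ne0$. The tangent space of $V^-wtR_Q$ at $g$ is
$$g^{-1}\mathfrak n^-g+g^{-1}(\mathrm{Lie}\,R_P)g+\mathrm{Lie}\,R_Q.$$
The last two summands come from $R_P\times R_Q\subseteq B_E$. Modulo them, $\xi\in\mathfrak n^-$ maps to $g^{-1}(\xi-S_t^-\xi)g$. So the orbit of $g$ under the unipotent radical of $B_E$ is open in the affine space $V^-wtR_Q$. Orbits of unipotent groups on affine varieties are closed, so this orbit is the whole space.

It is therefore enough to check that $\pi$ is unramified at $(B_L,g)$. This means that $\mathfrak n^+\to T_gG/T_gD(w)$ is injective. By (2.2), vectors in $T_gD(w)$ have no $\theta(\mathfrak n^+)$-component. That component of the image of $\xi$ is $\theta(S_t^+\xi-\xi)$, which is nonzero for $\xi\ne0$.

2. Two points in the same fiber give elements $g_1,g_2\in D(w)$ in the same $E$-orbit. Using the Bruhat decomposition of $E$, and changing the $g_i$ by $B_E$, we may assume that $g_1\theta(x)=xg_2$ with $x\in H$.

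By (2.2), the left side lies in $D(w\theta(x))$, which has dimension $\dim D(w)+\ell(x)$. The right side lies in $D(yw)$ for some $y\le x$, and this has dimension at most $\dim D(w)+\ell(y)$. Hence $y=x$, and so $x\in H_w$.

Write $g_i\in v_iwt_iR_Q$ with $v_i\in V^-$, and put $t'=\theta(x)t_2\theta(x)^{-1}$. Then
$$(xv_2^{-1}x^{-1})\,v_1\in (wt't_1^{-1}w^{-1})\cdot wR_Qw^{-1}.$$
Both $xV^-x^{-1}$ and $wR_Qw^{-1}$ are contained in $VV^-$. Uniqueness of factorization in $VTV^-$ gives $t_1=t'$. So the two torus parts differ by an element of $H_w$. ∎

## 2.4 The degeneration to positroid varieties

**Proposition 2.7.** *Let $w$ be sorted. Then $Y_w\ne\emptyset$ if and only if $C(w)\neq\emptyset$. In that case $Y_w$ has codimension $\ell(w)$, and the underlying set of $\mathrm{init}_\omega Y_w$ is $\bigcup_{u\in C(w)}\Pi_u$.*

*Proof.* For $1\le i\le m$ and $1\le j\le m+1$, set
$$r_i=c_{m+1+i}=i^2,\qquad r_{m+j}=c_j=j^2-j.$$
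Let $\tau(t)$ act on $G$ by multiplying the $(i,j)$ entry by $t^{r_i-c_j}$. This action preserves $\mathrm{Mat}$, and $\mathrm{init}_\omega Y=\lim_{t\to0}\tau(t)Y$ for $Y\subseteq\mathrm{Mat}$. Note that
$$(r_i-c_{i+1})_{1\le i\le 2m}=(-1,\dots,-m,-1,\dots,-m),$$
which are the exponents of $\mu(t)$.

We first take the limit in $G$. With $\Gamma$ as in Theorem 1.5, consider
$$\{(h_1B_L,h_2B_L,t,g)\in\Gamma\times G\mid h_1^{-1}g\theta(h_2)\in\overline{D(w)}\}.$$
This is a bundle over $\Gamma$ with fiber $\overline{D(w)}$. So its image $\mathcal Y\subseteq\mathbb A^1\times G$ is irreducible, and it is closed because $\mathrm{Fl}$ is projective. The fiber of $\mathcal Y$ over $t\neq0$ is $\tau(t)\mathbf Y_w$. By Theorem 1.5 and (2.2), the fiber over $0$ is the set
$$\bigcup_{x\in H}\overline{B^-xB^-\cdot w\theta(x)^{-1}B}.$$

Since $w$ is sorted, $\ell(w\theta(x)^{-1})=\ell(w)+\ell(x)$. The term indexed by $x$ is therefore a Schubert variety of codimension at least $\ell(w)$. Equality holds exactly when $u=xw\theta(x)^{-1}$ has length $\ell(w)$, and the term is then $X_u$. This happens at least for $x=1$.

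The fiber over $0$ is equidimensional of dimension $\dim \mathbf Y_w$. Hence $\mathbf Y_w$ has codimension $\ell(w)$, and the fiber is the union of these $X_u$.

Now intersect $\mathcal Y$ with $\mathbb A^1\times\mathrm{Mat}$. Every component of the intersection has codimension at most $\ell(w)$ in $\mathbb A^1\times\mathrm{Mat}$. The part over $t=0$ is $\bigcup_{u\in C(w)}\Pi_u$, which is empty or has codimension $\ell(w)+1$. So no component lies over $t=0$, and this part is the limit of $\tau(t)Y_w$. Finally, a nonempty $Y_w$ is a cone, so its limit is nonempty. ∎

## 2.5 Identifying the compatibly split subvarieties

**Proposition 2.8.** *The splitting of $U_m$ is induced by a splitting $\phi$ of $\mathrm{Fl}\times\mathrm{Mat}$ which is invariant under rescaling $A$. Every nonempty $Z_u$ is compatibly split by $\phi$, and the induced splitting is nonvanishing on $Z_u^\circ$. In particular, every nonempty $Y_u$ is compatibly split.*

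The proof uses the following description of the divisor.

**Lemma 2.9.** *We have $Y_{s_1}=\{\kappa_1=0\}$ and $Y_{s_{m+1}}=\{\kappa_2=0\}$.*

*Proof.* Extend $\kappa_1$ to $G$ by evaluating it on the northwest $m\times(m+1)$ block $(a\mid A_1)$ of $g$. On this block, $E$ acts by changing the basis of $k^m$, rescaling $a$, and adding multiples of $a$ to the columns of $A_1$. None of these operations affects whether $a$ is cyclic. So $\{\kappa_1=0\}$ is $E$-stable. For $g\in D(s_1)=B^-s_1R_Q$, the first row of the block is $(0,*,0,\dots,0)$, so $a$ is not cyclic. Hence $Y_{s_1}\subseteq\{\kappa_1=0\}$.

Similarly, extend $\kappa_2$, up to sign, using the southeast $m\times(m+1)$ block of $g^{-1}$. Its zero set is again $E$-stable. For $g^{-1}\in R_Qs_{m+1}B^-$, the first row of this block is $(*,0,\dots,0)$. Hence $Y_{s_{m+1}}\subseteq\{\kappa_2=0\}$.

For $s_i\in H$ we have $s_i\cdot s_i\cdot\theta(s_i)=s_{i+1}$. So $C(s_1)$ contains $s_1,\dots,s_m$, and $C(s_{m+1})$ contains $s_{m+1},\dots,s_{2m}$. By Proposition 2.7, both $Y_{s_1}$ and $Y_{s_{m+1}}$ are hypersurfaces of degree at least $\binom{m+1}2=\deg\kappa_i$. The two inclusions are therefore equalities. ∎

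*Proof of Proposition 2.8.* List the columns of $g\in G$ in the order
$$1;\quad m+1,\dots,2;\quad N,\dots,m+2.$$
Let $\delta_i(g)$ be the minor on the first $i$ rows and the first $i$ columns of this list. Then $\delta=\delta_1\cdots\delta_{2m}$ cuts out the divisor of Lemma 1.3. Put
$$\sigma(h,A)=\det(h)\;\delta\big(h^{-1}g(A)\theta(h)\big).$$
Multiplying either factor of $h$ on the right by a lower triangular matrix with diagonal $(z_1,\dots,z_m)$ multiplies $\sigma$ by $\prod_i z_i^{2i-m-1}$. So $\sigma$ is an anticanonical section on $\mathrm{Fl}\times\mathrm{Mat}$. By (2.3), it is homogeneous in $A$ of degree
$$\sum_{i=1}^{2m}\big(\min(i,m)-\max(i-m-1,0)\big)=m(m+1)=\dim\mathrm{Mat}.$$
Hence the near-splitting $\phi$ given by $\sigma^{p-1}$ is invariant under rescaling.

Consider the two maps from $E\times\mathrm{Mat}$ given by
$$(e,A)\mapsto (eB_E,A)\in\mathrm{Fl}\times\mathrm{Mat},\qquad (e,A)\mapsto e^{-1}\cdot g(A)\in G.$$
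The first is smooth and surjective, and the second is smooth by Lemma 2.4. The divisors of $\sigma$ and $\delta$ have the same pullback. By Lemmas 1.1 and 1.3, each $Z_u$ is compatible with $\phi$, and $\phi$ is nonvanishing on $Z_u^\circ$.

On global functions, $\phi$ gives a near-splitting $\mathrm{Tr}(f\,\cdot)$ of $\mathrm{Mat}$, where $f$ is homogeneous of degree $(p-1)m(m+1)$. Every image $Y_u=\pi(Z_u)$ is compatible with it. By Lemmas 2.9 and 1.1, $(\kappa_1\kappa_2)^{p-1}$ divides $f$. Comparing degrees, $f$ is a scalar multiple of $(\kappa_1\kappa_2)^{p-1}$.

To see that $f\ne0$, take $u=1$. The map $Z_1\to Y_1=\mathrm{Mat}$ is generically finite and separable by Lemma 2.6. So $k(Z_1)$ is generated over $k(\mathrm{Mat})$ by $p$th powers. If $f$ were zero, then $\phi$ would vanish on $Z_1$, which is false. After multiplying $\phi$ by a scalar, the result follows from Proposition 2.3. ∎

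Propositions 2.7 and 2.8, with the reducedness from part 1, prove part 2 of the Main Theorem. We turn to part 4.

**Proposition 2.10.** *If $p>m$, every compatibly split subvariety of $U_m$ is $Y_w$ for a unique sorted $w$.*

We first compute the splitting on the invariant characters.

**Lemma 2.11.** *Let $w$ be sorted with $Z_w\ne\emptyset$, and let $\lambda\in\Lambda$. On $Z_w^\circ$ we have $\phi(\lambda)=\lambda^{1/p}$ if $\lambda$ is a $p$th power in $\Lambda$, and $\phi(\lambda)=0$ otherwise.*

*Proof.* Each prime divisor in $Z_w\setminus Z_w^\circ$ is some $Z_u$, and so is compatibly split. Along it we therefore have $\operatorname{ord}\phi(\lambda)\ge\frac1p\operatorname{ord}\lambda$. Since $Z_w$ is normal, $\phi(\lambda)^p/\lambda$ is regular on $Z_w$.

By (2.3), $\lambda$ is homogeneous under rescaling, so $\phi(\lambda)^p/\lambda$ has degree zero. The ring $\mathcal O(Z_w)$ is a graded domain which is finite over $\mathcal O(Y_w)$. Its degree zero part is therefore $k$, and $\phi(\lambda)^p/\lambda$ is constant.

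If the constant is nonzero, then $d\lambda=0$ on $Z_w^\circ$. By $E$-invariance and Lemma 2.4, the same holds on $\mathbf Z_w^\circ$, and hence on $T$. So $\lambda$ is a $p$th power in $\Lambda$. In that case $\phi(\lambda)=\lambda^{1/p}$ because $\phi(1)=1$. ∎

*Proof of Proposition 2.10.* Let $Y$ be compatibly split. Choose a sorted $w$ of maximal length with $Y\subseteq Y_w$. Put
$$Y^\circ=Y_w\setminus\pi(Z_w\setminus Z_w^\circ).$$
By Lemma 2.5, the set we removed lies in a union of varieties $Y_{w'}$ with $w'$ sorted and $\ell(w')>\ell(w)$. So $Y$ meets $Y^\circ$.

Suppose that $Y\neq Y_w$. Then the normalization $\widetilde Y$ of $Y^\circ$ has a proper compatibly split subvariety $Y'$. Indeed, we can take $Y\cap Y^\circ$ if $Y^\circ$ is normal, and a component of the conductor otherwise.

The preimage $Z'$ of $Y^\circ$ in $Z_w$ is contained in $Z_w^\circ$. The map $Z'\to\widetilde Y$ is proper and surjective. By Lemma 2.6, it is generically finite and separable, and the functions in $k[\Lambda]^{H_w}$ are constant on its fibers. These functions therefore descend to regular functions on $\widetilde Y$.

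Replace the function $c$ of Lemma 2.6 by the product of its $H_w$-translates. Over $\{c\ne0\}$, the map $Z'\to\widetilde Y$ is unramified and dominant with normal target, and so it is étale. The preimage of $Y'\cap\{c\neq0\}$ is then compatibly split. Since $\phi$ is nonvanishing on $Z'$, this preimage is empty. Thus $c$ vanishes on $Y'$.

Choose a character $\lambda$ that appears in $c$, with coefficient $b\ne0$. As $p>m$, the order of $H_w\subseteq S_m\times S_m$ is invertible in $k$. The function
$$c'=\frac{c}{b\,|H_w|}\sum_{x\in H_w}x\cdot\lambda^{-1}\ \in\ k[\Lambda]^{H_w}$$
vanishes on $Y'$ and has constant term $1$. By Lemma 2.11, $\phi^e(c')=1$ for large $e$. This contradicts the compatibility of $Y'$. Hence $Y=Y_w$.

For uniqueness, suppose that $Y_w=Y_{w'}\neq\emptyset$. By Proposition 2.7, $\ell(w)=\ell(w')$ and $xw=w'\theta(x)$ for some $x\in H$. Pass from $w$ to $xw$ by multiplying by the letters of a reduced word for $x$, one at a time. Each step must raise $\ell$ by one and lower $\operatorname{codim}D$ by one. By (2.1), no step changes the length of the sorted factor. By the trichotomy in the proof of Lemma 2.5, no step changes the sorted factor itself. So $w'=w$. ∎

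## 2.6 Pipe dreams and geometric consequences

Let $\prec$ be the term order that compares monomials first by degree, then by $\omega$, and then by the order $<$ of Proposition 1.4.

*Proof of part 3 of the Main Theorem.* By Proposition 2.3, $\mathrm{init}_\prec(\kappa_1\kappa_2)=\pm\prod a_{ij}$. So $\mathrm{init}_\prec Y_w$ is reduced by Theorem 1.2. It equals $\mathrm{init}_<\mathrm{init}_\omega Y_w$, whose underlying set is $\bigcup_{u\in C(w)}\mathrm{init}_<\Pi_u$. Now apply Proposition 1.4. ∎

This completes the proof of the Main Theorem.

*Remark.* The set $C(w)$ can also be described with words. Given $u\in S_N$, draw an arrow from $j-1$ to $u(j)$ for $1\le j\le N$. Label the vertices $1,\dots,m$ by $\mathsf x$, and the vertices $m+1,\dots,2m$ by $\mathsf y$. The arrows form a path from $0$ to $N$ together with some cycles. They therefore spell one word and a multiset of cyclic words. Replacing $u$ by $xu\theta(x)^{-1}$ only renumbers vertices that carry the same label. So $C(w)$ consists of the $u\le v$ of length $\ell(w)$ that spell the same words as $w$.

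Write $\mathrm{PD}(w)$ for the set of reduced pipe dreams for elements of $C(w)$.

**Corollary 2.12.** *Let $w$ and $w'$ be sorted, with $C(w)$ and $C(w')$ nonempty.*

1. *$Y_{w'}\subseteq Y_w$ if and only if $u\le u'$ for some $u\in C(w)$ and some $u'\in C(w')$.*
2. *The multiplicity of $Y_w$ at $\langle x,y\rangle^m$ is $|\mathrm{PD}(w)|$. The multidegree of $Y_w$ in $U_m$, that is, its torus-equivariant class, is*
$$\sum_{\mathcal P\in \mathrm{PD}(w)}\ \prod_{(i,j)\in\mathcal P}\big((j-i)\epsilon_1+(i-j+1)\epsilon_2\big).$$
3. *The ring $\mathcal O(Y_w)$ has the same Hilbert series, depth and Castelnuovo–Mumford regularity as the Stanley–Reisner ring $k[\Delta_w]$. In particular, $Y_w$ is Cohen–Macaulay if and only if $\Delta_w$ is Cohen–Macaulay over $k$. This holds whenever $C(w)$ has one element.*

*Proof.* 1. If $Y_{w'}\subseteq Y_w$, then each component $\Pi_{u'}$ of $\mathrm{init}_\omega Y_{w'}$ lies in some $\Pi_u$ with $u\in C(w)$, and so $u\le u'$. Conversely, suppose that $u\le u'$. By Theorem 1.2, $\mathrm{init}_\prec(Y_w\cap Y_{w'})$ contains $\mathrm{init}_<\Pi_{u'}$. So $Y_w\cap Y_{w'}$ has the same dimension as $Y_{w'}$, and hence equals it.

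2. The variety $Y_w$ is a cone with vertex $\langle x,y\rangle^m$, so its multiplicity there is its degree. Degrees and multidegrees are preserved by Gröbner degeneration. The weights are those of Lemma 2.2.

3. The Hilbert series is also preserved. By the theorem of Conca and Varbaro [CV], a homogeneous ideal with a squarefree initial ideal has the same depth and regularity as that initial ideal. If $C(w)=\{u\}$, then $Y_w$ degenerates to the Cohen–Macaulay variety $\Pi_u$. ∎

By Proposition 2.1, if $Y\subseteq\mathrm{Hilb}^n(\mathbb A^2_k)$ has $Y^+=Y_w$ and $\Delta_w$ is Cohen–Macaulay, then $Y$ is Cohen–Macaulay at every point.

**Example 2.13.** Let $m=2$ and $w=s_2s_3$. Then $Y_w=\{\operatorname{rank}A\le1\}$ is the locus where one of the three points is at the origin. Its pipe dreams are
$$\{(1,2),(1,3)\},\qquad\{(2,1),(1,3)\},\qquad\{(2,1),(2,2)\}.$$
Corollary 2.12 gives the class
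$$\epsilon_1(2\epsilon_1-\epsilon_2)+(2\epsilon_2-\epsilon_1)(2\epsilon_1-\epsilon_2)+(2\epsilon_2-\epsilon_1)\epsilon_2=3\epsilon_1\epsilon_2 .$$
As expected, this is three times the class of the origin in the plane.
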